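\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{situation}[equation]{}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sol}{\mathrm{Sol}^{0}(M_{A,\beta_0},\widehat{\mathcal{O}}_{V^{\vee},x})}

\title[The relative homology formula]{A direct proof of the relative homology
formula for \(A\)-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
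\begin{abstract}
Lee and Zhang identified the formal solutions, at an arbitrary point, of the
\(A\)-hypergeometric system of a family of toric complete intersections with a
relative homology group. We give a short proof of their theorem that uses no
theory of \(\mathscr{D}\)-modules. The proof also shows that the isomorphism is
integration over relative cycles.
\end{abstract}

\maketitle

\section{Introduction}

Gelfand, Kapranov and Zelevinsky~\cite{GKZ} attached a system of linear
differential equations to an integer matrix \(A\) and a parameter \(\beta\). The
periods of complete intersections in a toric variety satisfy such a system, but
in general they do not exhaust its solutions. For Calabi--Yau hypersurfaces in a
smooth toric variety, Huang--Lian--Yau--Zhu~\cite{HLYZ} obtained all the
solutions from chains with boundary on the toric divisors. Lee and
Zhang~\cite{LZ} extended the resulting homological formula to complete
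intersections, with no Calabi--Yau or smoothness assumption.

This note gives a shorter and more elementary proof of the theorem of Lee and
Zhang. For complete linear systems the statement is the following.

\begin{theorem*}
Let \(X\) be a complete toric variety of dimension \(n\) with toric boundary
\(D\). Let \(L_1,\dots,L_r\) be globally generated equivariant line bundles with
polytopes \(\Delta_1,\dots,\Delta_r\). Suppose that \(0\) is interior to
\(\Delta_1+\dots+\Delta_r\), and that the vectors \((e_i,w)\), for
\(w\in\Delta_i\cap\ZZ^n\), generate \(\ZZ^{r+n}\). Let \(A\) have these vectors
as columns, and let \(\beta_0=(-1,\dots,-1,0,\dots,0)\in\ZZ^r\times\ZZ^n\). Then
at every \(x\in\prod_i\HH^0(X,L_i)\) the space of formal solutions of
\(M_{A,\beta_0}\) is isomorphic to
\[
\HH_n(U_x,U_x\cap D),
\]
where \(U_x\subset X\) is the set on which none of the sections \(x_i\) vanishes.
\end{theorem*}

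We prove the general form, Theorem~\ref{thm:main}, which allows incomplete
linear systems. The semigroup generated by \(A\) need not be normal, and the
point \(x\) may be arbitrarily degenerate.

The proof in~\cite{LZ} starts from Reichelt's description~\cite{Rei} of
\(M_{A,\beta_0}\) as the Fourier transform of an extraordinary direct image. It
computes this transform with the comparison theorem for Dwork cohomology, and
then applies the Riemann--Hilbert correspondence. The sequel~\cite{LZ2}, on
fractional parameters, also rests on Reichelt's theorem. We know of no other
proof in the generality of~\cite{LZ}.

We use none of these tools, and we do not need the system to be holonomic or
regular. Let \(K\) be the set of lattice points in the interior of the cone
spanned by \(A\). To suitable subsets \(S\subset K\) we attach an explicit
quotient \(Q(S)\) of the space of Laurent polynomials with exponents in \(S\).
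The proof consists of three isomorphisms
\[
\{\text{formal solutions at }x\}\simeq Q(-\beta_0+\NN A)^{\vee}
\simeq Q(K)^{\vee}\simeq\HH_n(U_x,U_x\cap D).
\]
The first is Taylor expansion. The second comes from an inclusion, and its
inverse from a single product of first-order operators. The third comes from
writing a localization as a direct limit. Beyond basic toric geometry and sheaf
theory, the only inputs are the vanishing theorem for nef toric line bundles and
the algebraic de~Rham theorem.

Each step has precedents. The description of the system by twisted derivations
of a monomial ring comes from Dwork's theory and is due to Adolphson~\cite{Ad}.
See also Batyrev~\cite{Ba} and Borisov--Horja~\cite{BH}, who consider the
interior of the cone as well. The closest argument to ours is that of
Adolphson--Sperber~\cite{AS}, who treat nonresonant parameters, a class that
excludes \(\beta_0\). Our second step adapts their filtration by facet equations
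\cite[Lemma~2.6]{AS}, and condenses it into a product like the \(b\)-functions of
Saito~\cite{Sa}. A related surjectivity statement for deformations of Fermat
hypersurfaces is proved by Negishi~\cite[\S3.2]{Ne}. The map in the third step is
the classical one of Dwork and Katz; see \cite[Proposition~3.1]{AS}.
Lee~\cite[\S3]{Le} interprets it as a direct limit on a toric resolution, for
the closed cone and one nondegenerate polynomial. What we add is that, on the
\emph{interior} of the cone, these devices work at the resonant parameter
\(\beta_0\) and at every point \(x\), and together prove the whole theorem.

Section~\ref{sec:gkz} states the theorem and reduces it to the case of a toric
resolution. Section~\ref{sec:formal} establishes the first two isomorphisms, and
Section~\ref{sec:coh} the third. They are assembled in Section~\ref{sec:proof}.

\section{\texorpdfstring{\(A\)}{A}-hypergeometric systems}
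\label{sec:gkz}

We work in the setting of~\cite{LZ}. Singular homology and cohomology have
complex coefficients, and \(\NN=\ZZ_{\ge0}\).

\begin{situation}\label{sit:notation}
\textbf{Notation.} Let \(r\ge1\), and let \(e_1,\dots,e_r\) be the standard
basis of \(\ZZ^r\).
\begin{enumerate}
\item The \((r+n)\times N\) matrix \(A\) has columns
\[
\mu_{i,j}=(e_i,w_{i,j})\in\ZZ^r\times\ZZ^n,
\qquad 1\le i\le r,\quad 1\le j\le N_i.
\]
They are assumed to generate the group \(\ZZ^{r+n}\). This is equivalent to the
injectivity of the monomial map assumed in~\cite{LZ}. It implies that the
differences \(w_{i,j}-w_{i,j'}\) generate \(\ZZ^n\).
\item Put \(V_i=\CC^{N_i}\), \(V=\prod_iV_i\) and \(T=(\CC^*)^n\). Let
\(y_{i,j}\) be the coordinates on \(V^{\vee}\) and \(t_1,\dots,t_n\) those on
\(T\). Write
\[
\partial_{i,j}=\frac{\partial}{\partial y_{i,j}},\qquad
f_{i,y}=\sum_jy_{i,j}t^{w_{i,j}},\qquad
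\omega=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
\]
\item By (1), the monomials \(t^{w_{i,j}}\) embed \(T\) in \(\prod_i\PP V_i\).
Let \(X'\) be its closure and \(D'=X'\setminus T\). For
\(x=(x_1,\dots,x_r)\in V^{\vee}\), let \(U'_x\subset X'\) be the open set on
which none of the linear forms \(x_i\) vanishes.
\item A \emph{model} is a variety \(X\) containing \(T\) as a dense open subset,
with a proper morphism \(\varphi\colon X\to X'\) that is the identity on \(T\).
We put \(D=X\setminus T\) and \(U_x=\varphi^{-1}(U'_x)\). A \emph{toric
resolution} is a model that is a smooth toric variety with torus \(T\). One
exists, by normalizing \(X'\) and subdividing the fan.
\end{enumerate}
\end{situation}

Put \(\gamma=-\beta_0=(1,\dots,1,0,\dots,0)\in\ZZ^r\times\ZZ^n\). The system
\(M_{A,\beta_0}\) is defined by the box operators
\[
\partial^{\nu}-\partial^{\nu'}\qquad(\nu,\nu'\in\NN^N,\ A\nu=A\nu')
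\]
and the Euler operators
\[
E_l+\gamma_l,\qquad E_l=\sum_{i,j}(\mu_{i,j})_l\,y_{i,j}\partial_{i,j}
\qquad(1\le l\le r+n).
\]
Thus \(\Sol\) is the space of series in \(\CC[[y-x]]\) killed by all these
operators.

\begin{situation}\label{sit:hyp}
\textbf{Hypothesis.} Let \(C=\RR_{\ge0}A\) be the cone spanned by the columns,
and let \(K=\ZZ^{r+n}\cap\operatorname{int}C\). We assume that \(\gamma\in K\).
\end{situation}

Let \(\Delta_i\) be the convex hull of \(w_{i,1},\dots,w_{i,N_i}\). The fibre of
\(C\to\RR_{\ge0}^r\) over \(k\) is \(\Delta(k)=\sum_ik_i\Delta_i\), which has
dimension \(n\) when all \(k_i>0\). By convexity, the interior of \(C\) is the
union of the interiors of the fibres over \(\RR^r_{>0}\). Hence
\begin{equation}\label{eq:K}
K=\{(k,m): k\in\ZZ_{>0}^r,\ m\in\ZZ^n\cap\operatorname{int}\Delta(k)\}.
\end{equation}
In particular, the hypothesis says that \(0\) is interior to
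\(\Delta_1+\dots+\Delta_r\).

\begin{theorem}\label{thm:main}
In Situation~\ref{sit:notation}, assume Hypothesis~\ref{sit:hyp}. For every
model \(X\) and every \(x\in V^{\vee}\),
\[
\Sol\simeq\HH_n(U_x,U_x\cap D)\simeq\HH_n(U'_x,U'_x\cap D').
\]
If \(X\) is a toric resolution, the class of a relative cycle \(\Gamma\)
corresponds to the Taylor series at \(x\) of the holomorphic function
\[
I_\Gamma(y)=\int_\Gamma\frac{\omega}{f_{1,y}\cdots f_{r,y}}.
\]
\end{theorem}

The first assertion is the main theorem of~\cite{LZ}. The second extends the
chain integral formula of~\cite{HLYZ}, and shows that every formal solution
converges. The theorem in the introduction is a special case, since the toric
variety there is a model.

\begin{remark}
The statement in~\cite{LZ} allows a smooth, not necessarily toric, \(X\) without
mentioning properness. Properness is used in the proof there, and it is
necessary. Take \(r=n=1\), exponents \(-1,0,1\), and \(f_{1,x}=t\). Then
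\((U'_x,U'_x\cap D')=(\PP^1\setminus\{0\},\{\infty\})\) has \(\HH_1=0\), whereas
\(X=T\) would give \(\HH_1(T)=\CC\).
\end{remark}

\subsection*{An application}
The existence of rank one points follows as in~\cite{LZ}.

\begin{corollary}
Suppose in addition that for each \(i\) some \(w_{i,j}\) is zero. Then there is
a point \(x\) at which the space of formal solutions has dimension one.
\end{corollary}

\begin{proof}
Choose \(x\) with all \(f_{i,x}=1\). Since \(0\) is interior to
\(\sum_i\Delta_i\), the section \(x_1\cdots x_r\) vanishes on every boundary
divisor of a toric resolution. So \(U_x=T\), and \(\HH_n(T)=\CC\).
\end{proof}

\subsection*{Independence of the model}
We include the standard argument, which appears in dual form in~\cite{LZ}. For
any model, \(T\to\varphi^{-1}(T)\) is a section of a separated morphism. Its
image is therefore closed as well as dense, and \(\varphi^{-1}(T)=T\). Let
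\(\iota\) and \(\iota'=\varphi\circ\iota\) be the open inclusions of
\(U_x\cap T\) in \(U_x\) and \(U'_x\). As \(\varphi\colon U_x\to U'_x\) is
proper, we have \(R\varphi_*\iota_!\CC=R\varphi_!\iota_!\CC=\iota'_!\CC\) in the
classical topology. Thus
\begin{equation}\label{eq:indep}
\HH^n(U_x,U_x\cap D)=\HH^n(U_x,\iota_!\CC)\simeq\HH^n(U'_x,\iota'_!\CC)
=\HH^n(U'_x,U'_x\cap D').
\end{equation}
These spaces are finite dimensional, and their duals are the relative homology
groups. It therefore suffices to prove Theorem~\ref{thm:main} for toric
resolutions.

\section{Formal solutions and interior lattice points}
\label{sec:formal}

From now on we fix \(x\) and write \(f_i=f_{i,x}\). Introduce variables
\(z=(s_1,\dots,s_r,t_1,\dots,t_n)\), and put
\[
F=\sum_is_if_i=\sum_{i,j}x_{i,j}z^{\mu_{i,j}},\qquad
\nabla_l=z_l\frac{\partial}{\partial z_l}+z_l\frac{\partial F}{\partial z_l}
\quad(1\le l\le r+n).
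\]
The operators \(\nabla_l\) act on Laurent polynomials in \(z\). They commute,
being the conjugates of the \(z_l\,\partial/\partial z_l\) by \(e^F\). For a
linear form \(h(u)=\sum_lh_lu_l\) put \(\nabla_h=\sum_lh_l\nabla_l\), so that
\begin{equation}\label{eq:nabla}
\nabla_hz^u=h(u)\,z^u+\sum_{i,j}h(\mu_{i,j})\,x_{i,j}\,z^{u+\mu_{i,j}}.
\end{equation}
Call \(S\subset\ZZ^{r+n}\) \emph{stable} if \(S+\NN A\subset S\). The span
\(\CC[S]\) of the monomials \(z^u\), \(u\in S\), is then preserved by every
\(\nabla_l\), and we define
\[
Q(S)=\CC[S]\Big/\sum_{l=1}^{r+n}\nabla_l\,\CC[S].
\]
Both \(K\) and \(\gamma+\NN A\) are stable.

\begin{lemma}\label{lem:taylor}
The rule \(\lambda(z^{\gamma+A\nu})=(\partial^\nu\phi)(x)\), for
\(\nu\in\NN^N\), defines an isomorphism \(\phi\mapsto\lambda\) from \(\Sol\)
onto the dual space \(Q(\gamma+\NN A)^{\vee}\).
\end{lemma}

\begin{proof}
A formal series \(\phi\) is the same as an arbitrary family of numbers
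\((\partial^\nu\phi)(x)\). It is killed by the box operators exactly when these
numbers depend only on \(A\nu\), that is, when the rule defines a linear form
\(\lambda\) on \(\CC[\gamma+\NN A]\). In that case the Leibniz rule
and~\eqref{eq:nabla} give
\begin{align*}
\bigl(\partial^\nu(E_l+\gamma_l)\phi\bigr)(x)
&=(\gamma+A\nu)_l\,(\partial^\nu\phi)(x)
+\sum_{i,j}(\mu_{i,j})_l\,x_{i,j}\,(\partial_{i,j}\partial^\nu\phi)(x)\\
&=\lambda(\nabla_lz^{\gamma+A\nu}).
\end{align*}
So \(E_l+\gamma_l\) kills \(\phi\) exactly when \(\lambda\) vanishes on the image
of \(\nabla_l\).
\end{proof}

The next lemma takes the place of Reichelt's theorem.

\begin{lemma}\label{lem:interior}
For every nonempty stable subset \(S\subset K\), the inclusion induces an
isomorphism \(Q(S)\simeq Q(K)\).
\end{lemma}

\begin{proof}
We first find \(p\in S\) such that
\begin{equation}\label{eq:deep}
p+(C\cap\ZZ^{r+n})\subset S.
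\end{equation}
Let \(B\) be the finite set of lattice points in \(\sum_{i,j}[0,1]\mu_{i,j}\).
Taking integer parts of coefficients shows that \(C\cap\ZZ^{r+n}=B+\NN A\). Each
element of \(B\) is an integer combination of the columns. Hence
\(v+B\subset\NN A\) when \(v\) is a large integer multiple of
\(\sum_{i,j}\mu_{i,j}\), and any \(p\in v+S\) satisfies~\eqref{eq:deep}.

Next, write \(C\) as the set where \(h\ge0\) for all \(h\) in a finite set
\(\mathcal{H}\) of nonzero integral linear forms. For \(h\in\mathcal{H}\) and an
integer \(a\ge1\), let \(J_{h,a}\) be the span of the \(z^u\) with \(u\in K\) and
\(h(u)\ge a\). Since \(K\) lies in the interior of \(C\), we have
\(J_{h,1}=\CC[K]\). Moreover
\begin{equation}\label{eq:raise}
(1-\nabla_h/a)\,J_{h,a}\subset J_{h,a+1}.
\end{equation}
Indeed, let \(z^u\in J_{h,a}\). In~\eqref{eq:nabla} only the columns with
\(h(\mu_{i,j})\ge1\) contribute to the sum, so the sum lies in \(J_{h,a+1}\).
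The remaining term of \((1-\nabla_h/a)z^u\) is \((1-h(u)/a)z^u\), which is zero
unless \(h(u)\ge a+1\).

Now consider
\[
b=\prod_{h\in\mathcal{H}}\ \prod_{a=1}^{h(p)-1}\Bigl(1-\frac{\nabla_h}{a}\Bigr).
\]
Its factors commute and preserve \(\CC[K]\). So~\eqref{eq:raise} gives
\(b\,\CC[K]\subset J_{h,h(p)}\) for every \(h\in\mathcal{H}\). Every exponent
occurring in \(b\,\CC[K]\) thus lies in \(p+C\), and~\eqref{eq:deep} yields
\(b\,\CC[K]\subset\CC[S]\). As \(b\) commutes with the \(\nabla_l\), it induces a
map \(Q(K)\to Q(S)\). Its two composites with \(Q(S)\to Q(K)\) are the
endomorphisms induced by \(b\) on \(Q(S)\) and on \(Q(K)\). Both are the
identity, because \(b\) is a polynomial in the \(\nabla_l\) with constant
term~\(1\).
\end{proof}

\section{Cohomology computation}
\label{sec:coh}

Let \(X\) be a toric resolution. Then \(D\) is a simple normal crossing divisor,
and \(\Omega^1_X(\log D)\) is free with basis \(dt_1/t_1,\dots,dt_n/t_n\). In
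particular, \(-D\) is a canonical divisor. Sheaves in this section are algebraic.
We use two classical facts.

\begin{situation}\label{sit:vanishing}
\textbf{Toric vanishing.} \emph{Let \(L\) be an invertible sheaf of rational
functions on \(X\), generated by finitely many monomials whose exponents have an
\(n\)-dimensional convex hull \(P\). Then \(\HH^q(X,L(-D))=0\) for \(q>0\), and
\(\HH^0(X,L(-D))\) has basis \(t^m\), \(m\in\ZZ^n\cap\operatorname{int}P\).}

Such an \(L\) is nef with polytope \(P\) \cite[\S6.1]{CLS}, and the statement is
the Serre dual of \cite[Theorem~9.2.7]{CLS}.
\end{situation}

\begin{situation}\label{sit:derham}
\textbf{The algebraic de~Rham theorem.} \emph{Let \(Z\) be a simple normal
crossing divisor on a smooth complex variety \(U\). The hypercohomology of
\(\Omega_U^\bullet(\log Z)(-Z)\) is \(\HH^\bullet(U,Z)\). The class of a regular
form of top degree pairs with relative cycles by integration.}

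This is Grothendieck's theorem~\cite{Gr}, applied to the terms of the resolution
\(\Omega_U^\bullet\to\bigoplus_a\Omega^\bullet_{Z_a}\to
\bigoplus_{a<a'}\Omega^\bullet_{Z_a\cap Z_{a'}}\to\cdots\) of that complex, where
the \(Z_a\) are the components of \(Z\). See also \cite[Chapters~3 and~5]{HM}.
\end{situation}

For \(k\in\ZZ^r_{>0}\), put
\[
f^k=\prod_if_i^{k_i},\qquad c_k=\prod_i(-1)^{k_i-1}(k_i-1)!.
\]
Note that \(c_k\ne0\) and \(c_{k+e_i}=-k_ic_k\).

\begin{lemma}\label{lem:coh}
For \((k,m)\in K\), the form \(c_k\,t^m\omega/f^k\) is regular on \(U_x\).
Sending \(s^kt^m\) to its class defines an isomorphism
\(Q(K)\simeq\HH^n(U_x,U_x\cap D)\).
\end{lemma}

\begin{proof}
Write \(U=U_x\). If some \(f_i\) is zero, then \(U\) is empty, and \(Q(K)=0\)
because \(\nabla_i\) multiplies \(s^kt^m\) by \(k_i\neq0\). So assume that all
\(f_i\ne0\). Put
\[
W=\HH^0(U,\OO_U(-D)),\qquad \theta_l=t_l\,\partial/\partial t_l
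\quad(1\le l\le n).
\]
We identify both sides with \(W/\sum_l\theta_lW\).

\smallskip
\emph{Step 1: a direct limit.}
Let \(L_i\) be the sheaf of rational functions on \(X\) generated by
\(t^{w_{i,1}},\dots,t^{w_{i,N_i}}\). It is the pullback of \(\OO(1)\) from
\(\PP V_i\), and \(U\) is the set where \(f_i\) generates \(L_i\) for every
\(i\). For \(k\in\ZZ_{>0}^r\), \S\ref{sit:vanishing} applies to
\(L^k=L_1^{k_1}\cdots L_r^{k_r}\) with \(P=\Delta(k)\). So \(L^k(-D)\) has no
higher cohomology, and~\eqref{eq:K} gives
\[
\CC[K]=\bigoplus_{k\in\ZZ^r_{>0}}s^kW_k,\qquad W_k=\HH^0(X,L^k(-D)).
\]
Locally on \(X\), the inclusion \(\rho\colon U\to X\) is obtained by inverting
\(r\) functions. It is therefore affine, and
\[
\rho_*\OO_U(-D)=\varinjlim_k L^k(-D).
\]
Here the transition map from \(k\) to \(k+e_i\) is multiplication by \(f_i\), and
a section \(g\) of the \(k\)-th term represents \(g/f^k\). Cohomology on a
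noetherian scheme commutes with direct limits. Hence
\begin{equation}\label{eq:limit}
W=\varinjlim_kW_k,\qquad \HH^q(U,\OO_U(-D))=0\quad(q>0).
\end{equation}

\smallskip
\emph{Step 2: relative cohomology.}
Each term of \(\Omega_U^\bullet(\log D)(-D)\) is a direct sum of copies of
\(\OO_U(-D)\), so it is acyclic by~\eqref{eq:limit}. By \S\ref{sit:derham}, the
complex of global sections therefore computes \(\HH^\bullet(U,U\cap D)\). This
complex consists of the forms in the \(dt_l/t_l\) with coefficients in \(W\). Its
last term is \(W\omega\), and the exact forms in it are
\((\sum_l\theta_lW)\omega\). Thus multiplication by \(\omega\) induces
\[
W\Big/\sum_l\theta_lW\simeq\HH^n(U,U\cap D).
\]

\smallskip
\emph{Step 3: the quotient \(Q(K)\).}
Define \(\Phi\colon\CC[K]\to W\) by \(\Phi(s^kg)=c_k\,g/f^k\) for \(g\in W_k\).
By~\eqref{eq:limit}, \(W\) is the quotient of \(\bigoplus_kW_k\) by the relations
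that identify \(g\in W_k\) with \(f_ig\in W_{k+e_i}\). So \(\Phi\) is surjective,
and its kernel is spanned by the elements
\[
\frac{s^kg}{c_k}-\frac{s^{k+e_i}f_ig}{c_{k+e_i}}
=\frac{k_is^kg+s^{k+e_i}f_ig}{k_ic_k}
=\frac{\nabla_i(s^kg)}{k_ic_k}\qquad(g\in W_k,\ 1\le i\le r).
\]
In other words, \(\ker\Phi=\sum_{i=1}^r\nabla_i\,\CC[K]\). The other \(n\)
operators satisfy
\begin{align*}
\Phi\bigl(\nabla_{r+l}(s^kg)\bigr)
&=\Phi\Bigl(s^k\theta_lg+\sum_is^{k+e_i}g\,\theta_lf_i\Bigr)\\
&=c_k\Bigl(\frac{\theta_lg}{f^k}-\sum_ik_i\frac{g\,\theta_lf_i}{f^{k+e_i}}\Bigr)
=\theta_l\,\Phi(s^kg).
\end{align*}
Hence \(\Phi\) induces \(Q(K)\simeq W/\sum_l\theta_lW\). With Step~2, this proves
the lemma.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Let \(X\) be a toric resolution. By Hypothesis~\ref{sit:hyp}, \(\gamma+\NN A\) is
a nonempty stable subset of \(K\). Lemmas~\ref{lem:taylor}, \ref{lem:interior}
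and~\ref{lem:coh} give, in turn,
\[
\Sol\simeq Q(\gamma+\NN A)^{\vee}\simeq Q(K)^{\vee}
\simeq\HH_n(U_x,U_x\cap D).
\]
By~\eqref{eq:indep}, the last group is the same for \(X'\) and for every other
model.

It remains to identify the solution attached to a smooth relative cycle
\(\Gamma\). Its support is compact, so it lies in \(U_y\) for all \(y\) near
\(x\). Since \(\gamma\in K\), the monomial \(1\) is a section of
\(L_1\cdots L_r(-D)\). The form \(\omega/(f_{1,y}\cdots f_{r,y})\) is therefore
holomorphic near \(\Gamma\) and depends holomorphically on \(y\). So \(I_\Gamma\)
is holomorphic near \(x\). If \(\gamma+A\nu=(k,m)\), differentiation under the
integral sign gives
\[
(\partial^\nu I_\Gamma)(x)=\int_\Gamma c_k\,\frac{t^m\omega}{f^k}.
\]
By Lemma~\ref{lem:coh}, the right side is the value at \(z^{\gamma+A\nu}\) of the
linear form on \(Q(K)\) defined by \(\Gamma\). By Lemma~\ref{lem:taylor}, the
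corresponding solution is the Taylor series of \(I_\Gamma\) at \(x\). \qed

\end{document}
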